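\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A sharp Pohozaev type inequality and the criticality of the
Trudinger-Moser growth in $\R^{2}$\footnotetext{2020 {\it Mathematics Subject
Classification}. Primary 35J61, 35B33; Secondary 30C62, 46E35.
\endgraf {\it Key words and phrases}: Trudinger-Moser inequality; supercritical
growth; Pohozaev identity; nonexistence; Beurling transform.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain, and let
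$h^*$ denote the decreasing rearrangement of $|h|$. We prove that every
solution of $-\Delta u=g(u)$ vanishing on $\partial\Omega$ satisfies
\[
\int_\Omega u\,g(u)\,dx\le 2\int_0^{|\Omega|}G(u)^*(\sigma)
\log\frac{|\Omega|}{\sigma}\,d\sigma+C_\Omega\int_\Omega|G(u)|\,dx,
\]
where $G(s)=\int_0^sg$, and that the factor $2$ is optimal. It follows that the
Trudinger-Moser growth $e^{u^2}$ is a threshold for the existence of solutions,
as the Sobolev exponent is in Pohozaev's theorem. For example, if $p>2$ and
$\lambda>0$ is small, the Dirichlet problem for
$-\Delta u=\lambda ue^{|u|^p}$ has no nontrivial solution, positive or
sign-changing, while it is known to have one if $0<p\le2$. We prove
corresponding results in the entire space $\R^2$ and for Hamiltonian systems
beyond the exponential critical hyperbola, and we obtain singular solutions of
supercritical equations on every such $\Omega$. The proof combines the Hopf
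differential with Astala's area distortion theorem.

No symmetry of the domain or of the solution is assumed. The earlier
nonexistence theorems of Atkinson and Peletier \cite{AP} and of de Figueiredo
and Ruf \cite{dFR} concern positive radial solutions on a disc.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain and let $H_0^1(\Omega)$ be
the closure of $C_0^\infty(\Omega)$ in the Dirichlet norm. For $N\ge3$ the
exponent $2^*=2N/(N-2)$ is critical in two senses. It is the largest $q$ with
$H_0^1(\Omega)\subset L^q(\Omega)$. It is also the exponent at which the problem
\begin{equation}\label{eq:g}
-\Delta u=g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
stops being solvable. Indeed, if $G(s)=\int_0^sg$ and $n$ is the outer unit
normal, Pohozaev's identity \cite{Po} reads
\begin{equation}\label{eq:poh}
\frac{N-2}{2}\int_\Omega u\,g(u)\,dx
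+\frac12\int_{\partial\Omega}|\nabla u|^2\,(x\cdot n)\,dS
=N\int_\Omega G(u)\,dx .
\end{equation}
On a star-shaped domain it excludes nontrivial solutions for
$g(u)=|u|^{q-2}u$ with $q>2^*$.

When $N=2$, the place of the Sobolev embedding is taken by the Trudinger-Moser
inequality (\cite{Tr}, \cite{Mo}):
\[
\sup_{u\in H_0^1(\Omega),\ \|\nabla u\|_2\le1}\int_\Omega e^{\alpha u^2}dx<\infty
\quad\text{if and only if}\quad\alpha\le4\pi .
\]
The supremum is attained (\cite{CC}, \cite{Fl}), and Adimurthi and Druet
\cite{AD} improved the exponent by a factor involving $\|u\|_2$. Versions in
the entire space are due to Cao \cite{Cao}, Ruf \cite{Ruf} and Li and Ruf
\cite{LR}, among others. Lu and Zhu \cite{LZ}, whose paper was our starting
point, found the sharp Adimurthi-Druet improvement in the entire space. For
recent work on the extremals we refer to \cite{CZZ}, \cite{CJLZ} and \cite{LS}.

\medskip

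One of the main uses of these inequalities is to solve
\begin{equation}\label{eq:D}
-\Delta u=\lambda f(u)\ \text{ in }\Omega\subset\R^2,\qquad
u=0\ \text{ on }\partial\Omega,\qquad\lambda>0,
\end{equation}
and its counterpart in $\R^2$, when $f$ grows at most like $e^{\alpha s^2}$; see
Adimurthi \cite{Ad} and de Figueiredo, Miyagaki and Ruf \cite{dFMR}. For
instance, if $f(s)=se^{|s|^p}$ and $0<p\le2$, there is a positive solution for
every $\lambda$ below the first eigenvalue $\lambda_1(\Omega)$. All of the above
inequalities stop at the growth $e^{\alpha s^2}$, which is therefore called
critical. It is a basic question whether this growth is also critical in
Pohozaev's sense, that is, whether the solutions themselves disappear beyond it.
Identity \eqref{eq:poh} gives no answer, because its first term vanishes when
$N=2$.

\medskip

On a disc, positive solutions are radial and the question becomes one about an
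ordinary differential equation. It was studied in this form by Atkinson and
Peletier \cite{AP}, McLeod and McLeod \cite{MM} and de Figueiredo and Ruf
\cite{dFR}. More recently, Naimen \cite{Na} described the blow-up of radial
solutions for supercritical growth, and radial singular solutions were
constructed in \cite{FIRT}. To our knowledge, no nonexistence theorem for
supercritical growth has been available on general domains, or for nonradial
sign-changing solutions on a disc.

\medskip

In this paper we answer the question on all smooth simply connected domains and
in the entire plane. All nonlinearities are locally Lipschitz. Unless stated
otherwise, solutions on $\Omega$ are real valued and belong to
$C^2(\overline\Omega)$; every bounded weak solution does. We write $h^*$ for the
decreasing rearrangement of $|h|$. Our first result supplies the term which is
missing from \eqref{eq:poh}.

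\begin{theorem}\label{th:ineq}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. There is a
constant $C_\Omega$ such that, for every $g$ and every solution $u$ of
\eqref{eq:g},
\begin{equation}\label{eq:main}
\int_\Omega u\,g(u)\,dx\le 2\int_0^{|\Omega|}G(u)^*(\sigma)
\log\frac{|\Omega|}{\sigma}\,d\sigma+C_\Omega\int_\Omega|G(u)|\,dx .
\end{equation}
Moreover, on a disc the factor $2$ cannot be replaced by a smaller number.
\end{theorem}

Roughly speaking, \eqref{eq:main} compares $sg(s)$ with $2G(s)\log G(s)$, and
these agree exactly when $G(s)=e^{\alpha s^2}$. Accordingly, we put
$F(s)=\int_0^sf$ and, for large $|s|$,
\[
\omega(s)=|s|-\frac{2F(s)\log F(s)}{|f(s)|},
\]
and we assume
\begin{equation}\tag{H}
sf(s)>0\text{ for large }|s|,\qquad\lim_{|s|\to\infty}F(s)=\infty,\qquad
\liminf_{|s|\to\infty}\omega(s)>0 .
\end{equation}
The last condition says that, for some $k>0$, the quotient
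$\log F(s)/(|s|-k)^2$ is eventually nondecreasing in $|s|$ on each half-line.
It corresponds to the monotonicity of $F(s)/|s|^{2^*}$ in Pohozaev's theorem.

For $f(s)=se^{|s|^p}$ with $p>2$ we have $\omega(s)/|s|\to1-2/p$. More
generally, $\omega\to\infty$ whenever $s^{-2}\log F(s)\to\infty$ and $F$ belongs
to a Hardy field near $\pm\infty$, as $\exp(s^2\log\log|s|)$ and
$\exp(\exp s^2)$ do. To see this for $s>0$, let $\gamma$ be the logarithmic
derivative of $s^{-2}\log F(s)$. Then $\int^\infty\gamma=\infty$ and
$s^2\gamma$ has a limit, which must be $+\infty$. Hence
$\omega=s^2\gamma/(2+s\gamma)\to\infty$.

\begin{theorem}\label{th:D}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected, and let $f$
satisfy {\rm(H)}. There is $\lambda_*>0$ such that \eqref{eq:D} has exactly one
solution for $0<\lambda<\lambda_*$. In particular, if $f(0)=0$, it has no
nontrivial solution for these $\lambda$.
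\end{theorem}

The conclusion fails for $k=0$, on an annulus, and without the restriction on
$\lambda$ (Remark \ref{rem:sharp}). For uniqueness theorems of this kind in
dimension $N\ge3$, see Schaaf \cite{Sch} and Reichel \cite{Re}. In those
dimensions Pohozaev's theorem does not extend from star-shaped to contractible
domains \cite{Da}.

In the entire space we have

\begin{theorem}\label{th:R2}
Let $f$ satisfy {\rm(H)} and $f(0)=0$. There is $\mu_*>0$ such that, for
$\mu>\mu_*$, the only real solution $u\in H^1(\R^2)\cap L^\infty(\R^2)$ of
\[
-\Delta u+\mu u=f(u)\quad\text{in }\R^2
\]
is $u=0$.
\end{theorem}

By contrast, for $f(s)=s(e^{s^2}-1)$ there is a positive solution for every
$\mu>0$ \cite{IMN}. See also \cite{Ma} for bound states at the critical growth.

Next we consider the Hamiltonian system
\begin{equation}\label{eq:sys}
-\Delta u=\lambda g(v),\quad-\Delta v=\lambda f(u)\ \text{ in }\Omega,\qquad
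u=v=0\ \text{ on }\partial\Omega,
\end{equation}
studied in the plane by de Figueiredo, do \'O and Ruf \cite{dFdOR}. For
$F\approx e^{s^p}$ and $G\approx e^{s^q}$, embeddings of Sobolev-Lorentz spaces
led Ruf \cite{Ruf2} to the critical hyperbola $1/p+1/q=1$ and to existence on
its subcritical side. The following theorem is the planar counterpart of the
nonexistence results of Mitidieri \cite{Mi} and van der Vorst \cite{vdV}.

\begin{theorem}\label{th:sys}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. Let
$f,g:[0,\infty)\to[0,\infty)$ vanish at $0$ and have unbounded primitives $F,G$.
Suppose that $s^{-p}\log F(s)$ and $s^{-q}\log G(s)$ are nondecreasing for large
$s$, where $p,q>1$ and
\[
\frac1p+\frac1q<1 .
\]
Then, for small $\lambda>0$, the only solution of \eqref{eq:sys} with
$u,v\ge0$ is $u=v=0$.
\end{theorem}

Our last result holds for all $\lambda$. At the critical growth, solutions can
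blow up while converging weakly to a smooth function \cite{AD}. Beyond it this
cannot happen, and as a consequence singular solutions exist.

\begin{theorem}\label{th:sing}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. Let $f$ satisfy
{\rm(H)} with $\omega(s)\to\infty$ as $|s|\to\infty$.

{\rm(i)} Let $u_j$ solve \eqref{eq:D} with parameters
$\lambda_j\to\lambda\in[0,\infty)$. Along a subsequence, $u_j\to u$ in
$W_0^{1,r}(\Omega)$ for all $1\le r<2$ and $f(u_j)\to f(u)$ in $L^1(\Omega)$, so
that $-\Delta u=\lambda f(u)$ weakly. If $u$ is bounded, then this subsequence is
bounded in $L^\infty(\Omega)$.

{\rm(ii)} If $f>0$ on $[0,\infty)$, then for some $\lambda>0$ problem
\eqref{eq:D} has a positive unbounded weak solution. It belongs to
$H_0^1(\Omega)$ if $\liminf_{|s|\to\infty}\omega(s)/|s|>0$.
\end{theorem}

For nonnegative solutions one may redefine $f$ on the negative axis, so the
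hypotheses are needed only as $s\to+\infty$. Thus (ii) applies to
$-\Delta u=\lambda e^{u^p}$ for every $p>2$.

\medskip

The proofs rest on the following ideas.

\medskip

1. The Hopf differential $Q=4u_z^2$ of a solution of \eqref{eq:g} satisfies
$Q_{\bar z}=-2\,\partial_zG(u)$. This complex form of the Pohozaev identity is
classical; see Bethuel, Brezis and H\'elein \cite{BBH} for its use in
Ginzburg-Landau theory. It shows that $Q=-2S(G(u))$ up to a boundary term, where
$S$ is the Beurling transform. The boundary term is controlled by a vector field
built from the Riemann map, as in \cite{Re} and \cite{Ba}.

\medskip

2. Since $u$ is real, $|Q|=|\nabla u|^2$. The Dirichlet integral is therefore
bounded by an $L\log L$ norm of $G(u)$, and the constant in this bound decides
which growth is excluded. For real functions the sharp constant comes from
Astala's theorem on the area distortion of quasiconformal maps (\cite{As},
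\cite{EH}). Our main observation is that this constant corresponds exactly to
the growth $e^{u^2}$.

\medskip

3. For Theorems \ref{th:D} and \ref{th:sing} we apply the resulting inequality to
the part of $u$ generated by its large values. The set where $|u|$ is large turns
out to be either empty or of measure bounded below, and to be empty if $\lambda$
is small. For Theorem \ref{th:R2} we extend Astala's estimate from discs to
arbitrary sets of finite measure.

\medskip

The argument is planar and does not treat the $N$-Laplacian for $N\ge3$.

Section 2 contains the examples showing sharpness. In Section 3 we estimate the
Beurling transform and prove \eqref{eq:main}. Theorems \ref{th:D}, \ref{th:R2}
and \ref{th:sys} are proved in Section 4, and Theorem \ref{th:sing} in Section 5.

The letters $c$ and $C$ stand for positive constants, not always the same, which
do not depend on the solution or on $\lambda$. We write
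$\log_+=\max(\log,0)$, and we often omit $dx$.

\section{A test function argument}

We begin with the optimality of the factor $2$.

\begin{proof}[Proof of the second part of Theorem \ref{th:ineq}]
On the unit disc $B$, the function
\[
u_\varepsilon=2\log\frac{1+\varepsilon^2}{\varepsilon^2+|x|^2}
\]
solves \eqref{eq:g} with $g(s)=8\varepsilon^2(1+\varepsilon^2)^{-2}e^s$. Here
\[
G(u_\varepsilon)=\frac{8\varepsilon^2}{(\varepsilon^2+|x|^2)^2}
-\frac{8\varepsilon^2}{(1+\varepsilon^2)^2}
\]
is nonnegative and radially decreasing, and its integral is at most $8\pi$. As
$\varepsilon\to0$,
\begin{align*}
\int_Bu_\varepsilon\,g(u_\varepsilon)&=\int_B|\nabla u_\varepsilon|^2
=32\pi\log\frac1\varepsilon+O(1),\\
\int_0^\pi G(u_\varepsilon)^*(\sigma)\log\frac\pi\sigma\,d\sigma
&=\int_BG(u_\varepsilon)\log\frac1{|x|^2}=16\pi\log\frac1\varepsilon+O(1).
\end{align*}
The quotient of these two quantities tends to $2$.
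\end{proof}

\begin{remark}\label{rem:sharp}
(a) For $f(s)=se^{s^2}$, the function $\omega$ is positive for large $|s|$ and
tends to $0$, and \eqref{eq:D} has a positive solution for all
$\lambda<\lambda_1(\Omega)$ \cite{Ad}. So $k=0$ is not allowed in Theorem
\ref{th:D}.

(b) On an annulus, radial functions in $H_0^1$ embed compactly in $C^0$. If
$f(0)=0$ and (H) holds, the mountain pass theorem gives a nontrivial radial
solution for every small $\lambda$; compare \cite{KW}. So simple connectivity
cannot be dropped.

(c) For $f(s)=se^{|s|^p}$, nontrivial solutions bifurcate from
$\lambda_1(\Omega)$ whatever $p$ is. So $\lambda$ has to be small.
\end{remark}

\section{The Beurling transform and the Hopf differential}

We identify $\R^2$ with $\C$. The Cauchy and Beurling transforms are
\[
\mathcal Ch(z)=\frac1\pi\int_\C\frac{h(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
Sh(z)=-\frac1\pi\,\mathrm{p.v.}\!\int_\C\frac{h(\zeta)}{(z-\zeta)^2}\,dA(\zeta).
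\]
We use the following standard facts \cite[Chapter 4]{AIM}. The operator $S$ is
an isometry of $L^2$ with Fourier multiplier $\bar\xi/\xi$, it is of weak type
$(1,1)$, and $\partial_{\bar z}Sh=\partial_zh$. If $h$ is Lipschitz with compact
support, then $\mathcal C(h_z)=Sh$.

The one deep result we need is the infinitesimal form of the area distortion
theorem. It is due to Astala \cite{As}; the version below, with the best
constant inside the logarithm, is due to Eremenko and Hamilton \cite{EH}.

\begin{theorem}[Astala; Eremenko and Hamilton]\label{th:astala}
If $D\subset\C$ is a disc and $E\subset D$ has positive measure, then
\[
\int_{D\setminus E}|S\one_E|\le|E|\log\frac{|D|}{|E|}.
\]
\end{theorem}

The $L^2$ isometry gives $\int_E|S\one_E|\le|E|$, and hence
\begin{equation}\label{eq:disc}
\int_D|S\one_E|\le|E|\Big(\log\frac{|D|}{|E|}+1\Big).
\end{equation}
A Calder\'on-Zygmund decomposition lets us replace $D$ by any set without
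changing the coefficient of the logarithm.

\begin{lemma}\label{lem:sets}
There is an absolute constant $C$ such that, for all $A,E\subset\C$ of finite
positive measure,
\[
\int_A|S\one_E|\le|E|\Big(\log_+\frac{|A|}{|E|}+C\Big).
\]
\end{lemma}

\begin{proof}
Put $\theta=|E|/|A|$. If $\theta\ge1/4$, the left side is at most
$|A|^{1/2}|E|^{1/2}\le2|E|$. Let $\theta<1/4$, and let $P_i$ be the maximal
dyadic squares with $|E\cap P_i|>\theta|P_i|$. They are disjoint and cover $E$ up
to a null set. With $E_i=E\cap P_i$ and $\theta_i=|E_i|/|P_i|$, maximality gives
$\theta<\theta_i\le4\theta$. We write
\[
\one_E=a+\sum_ib_i,\qquad a=\sum_i\theta_i\one_{P_i},\qquad
b_i=\one_{E_i}-\theta_i\one_{P_i},
\]
where the series converge in $L^2$. Since $\|a\|_2^2\le4\theta|E|$, we have
$\int_A|Sa|\le2|E|$.

Let $D_i$ be the disc concentric with $P_i$ whose radius is twice the side of
$P_i$, so that $|D_i|=4\pi|P_i|$. As $b_i$ has mean zero, the smoothness of the
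kernel gives
\[
\int_{\C\setminus D_i}|Sb_i|\le C\|b_i\|_1\le C|E_i|.
\]
On $D_i$ we use \eqref{eq:disc} and the $L^2$ isometry:
\[
\int_{D_i}|Sb_i|\le|E_i|\Big(\log\frac{4\pi}{\theta}+1\Big)
+\theta_i|D_i|^{1/2}|P_i|^{1/2}\le|E_i|\Big(\log\frac1\theta+C\Big).
\]
Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:real}
There is an absolute constant $c_0$ such that, for every real
$H\in L^1(\C)\cap L^\infty(\C)$ and every set $A$ of finite positive measure,
\begin{equation}\label{eq:LlogL}
\int_A|SH|\le\int_0^{|A|}H^*(\sigma)\log\frac{|A|}\sigma\,d\sigma
+c_0\int_\C|H| .
\end{equation}
The first term on the right equals $\int_\C t\,|H|$ for a measurable function
$t\ge0$ with
\begin{equation}\label{eq:t}
t^*(\sigma)\le\log_+\frac{|A|}{\sigma}\qquad(\sigma>0).
\end{equation}
\end{lemma}

\begin{proof}
For $a>0$ let $m_\pm(a)=|\{\pm H>a\}|$ and $m=m_++m_-$. We have
\[
H=\int_0^\infty\big(\one_{\{H>a\}}-\one_{\{H<-a\}}\big)\,da,
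\]
and the integral converges absolutely in $L^2$. Moreover,
\[
\sum_\pm m_\pm\log_+\frac{|A|}{m_\pm}\le m\log_+\frac{|A|}m+m\log2
\le\int_0^m\log_+\frac{|A|}\sigma\,d\sigma+m\log2 .
\]
Applying Lemma \ref{lem:sets} to each level set and integrating in $a$, we obtain
\eqref{eq:LlogL}.

By Ryff's theorem \cite[Chapter 2, Section 7]{BS}, there is a measure preserving
map $\varsigma$ from $\{H\ne0\}$ to $(0,|\{H\ne0\}|)$ with
$|H|=H^*\circ\varsigma$ a.e. We take $t=\log_+(|A|/\varsigma)$ on $\{H\neq0\}$
and $t=0$ elsewhere.
\end{proof}

From now on $\Omega$ is smooth, bounded and simply connected, and the outer unit
normal $n$ is viewed as a complex number.

\begin{proposition}\label{prop:hopf}
There is a constant $K=K(\Omega)>0$ with the following property. Let
$Q,H\in C^1(\overline\Omega)$ and $\rho\in C(\overline\Omega)$, with $H$ real,
satisfy
\[
Q_{\bar z}=-H_z+\rho\ \text{ in }\Omega,\qquad
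H=0\ \text{ and }\ Q=|Q|\,\bar n^2\ \text{ on }\partial\Omega .
\]
Put $\nu=\int_\Omega(|H|+|\rho|)$. Extend $H$ by zero, and let $t$ be given by
Lemma \ref{lem:real} with $A=\Omega$. Then
\begin{equation}\label{eq:hopf}
\int_\Omega|Q|\le\int_\Omega t\,|H|+K\nu,\qquad
Q^*(\sigma)\le\frac{K\nu}\sigma\quad(\sigma>0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi$ map $\Omega$ conformally onto the unit disc. By the
Kellogg-Warschawski theorem, $\varphi$ is smooth on $\overline\Omega$ and
$\varphi'\ne0$ there. The function $X=\varphi/\varphi'$ is holomorphic, and
$X=n/|\varphi'|$ on $\partial\Omega$. By Green's formula,
\[
\frac12\int_{\partial\Omega}\frac{|Q|}{|\varphi'|}\,dS
=\frac12\int_{\partial\Omega}XQ\,n\,dS=\int_\Omega XQ_{\bar z}
=\int_\Omega(X'H+X\rho).
\]
Hence $\int_{\partial\Omega}|Q|\,dS\le C\nu$.

The extension of $H$ is Lipschitz with compact support, so the Cauchy-Pompeiu
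formula gives
\[
Q=-SH+h\ \text{ in }\Omega,\qquad
h(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{Q(\zeta)}{\zeta-z}\,d\zeta
+\mathcal C(\rho\one_\Omega)(z).
\]
Since $\int_\Omega|z-\zeta|^{-1}dA(z)$ is bounded in $\zeta$, we have
$\int_\Omega|h|\le C\nu$. The first estimate in \eqref{eq:hopf} now follows from
Lemma \ref{lem:real}, and the second from the weak type $(1,1)$ of $S$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{th:ineq}]
Take $Q=4u_z^2$ and $H=2G(u)$. Then $|Q|=|\nabla u|^2$ and
$Q_{\bar z}=2u_z\Delta u=-H_z$. On $\partial\Omega$ we have $H=0$ and
$2u_z=(\partial_nu)\,\bar n$, so $Q=|Q|\bar n^2$. Proposition \ref{prop:hopf}
with $\rho=0$ yields
\begin{equation}\label{eq:maint}
\int_\Omega u\,g(u)=\int_\Omega|\nabla u|^2\le\int_\Omega2(t+K)\,|G(u)| .
\end{equation}
This is \eqref{eq:main} with $C_\Omega=2K$.
\end{proof}

\section{Nonexistence of solutions}

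The function $e^t$ need not have a bounded integral under \eqref{eq:t}, but the
slightly smaller weight
\[
\Theta(\tau)=\frac{e^\tau}{(4+\tau)^4},\qquad\tau\ge0,
\]
does. It is increasing, and $\Theta(\tau+L)\le e^L\Theta(\tau)$ for $L\ge0$. If
$t$ satisfies \eqref{eq:t} and $0<|E|\le|A|$, then
\begin{equation}\label{eq:Theta}
\int_E\Theta(t)\le\int_0^{|E|}\Theta\Big(\log\frac{|A|}\sigma\Big)d\sigma
=\frac{|A|}3\Big(4+\log\frac{|A|}{|E|}\Big)^{-3}.
\end{equation}

\begin{lemma}\label{lem:young}
There is an absolute constant $c_1$ such that
\begin{equation}\label{eq:young}
2\tau Y\le Y(2\log Y+8\log\log Y)+c_1\Theta(\tau)\qquad(Y\ge e,\ \tau\ge0).
\end{equation}
If $f$ satisfies {\rm(H)}, there is $R_0\ge2$ such that, for $|s|\ge R_0$, we
have $sf(s)>0$, $\omega(s)\ge c$, $\log F(s)\ge\max(1,cs^2)$ and
\begin{equation}\label{eq:youngF}
2\tau F(s)\le\Big(|s|-\frac{\omega(s)}2\Big)|f(s)|+c_1\Theta(\tau)
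\qquad(\tau\ge0).
\end{equation}
\end{lemma}

\begin{proof}
If $Y\le e^{\tau/2}$, then $\tau Y\le\tau e^{\tau/2}\le C\Theta(\tau)$. Otherwise
$\log Y\ge\max(1,\tau/2)$, and
\[
Y(\tau-\log Y-4\log\log Y)=Y\log\frac{e^\tau}{Y(\log Y)^4}
\le\frac{e^\tau}{(\log Y)^4}\le C\Theta(\tau).
\]
This proves \eqref{eq:young}.

Under (H), the quotient $\log F(s)/(|s|-k)^2$ is eventually nondecreasing in
$|s|$. So for large $|s|$ we have $\log F\ge cs^2$, and therefore
\[
\frac{|f|}F\ge\frac{2\log F}{|s|}\ge c\,(\log F)^{1/2}.
\]
It follows that $8F\log\log F\le\frac12\omega|f|$ for large $|s|$. Since
$2F\log F=(|s|-\omega)|f|$, inequality \eqref{eq:youngF} follows from
\eqref{eq:young}.
\end{proof}

We call a pair $(k,R)$ \emph{admissible} if $k>0$, $R\ge R_0$ and
$\omega(s)\ge k$ for $|s|\ge R$. For such a pair we set
\[
\eta(s)=\min\{1,(|s|-R)_+\},\quad f_2=\eta f,\quad f_1=f-f_2,\quad
\Phi(s)=\int_0^sf_2 .
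\]
The function $f_1$ is Lipschitz with compact support. Since $\eta$ is
nondecreasing in $|s|$, we have $0\le\Phi\le\eta F$. Multiplying
\eqref{eq:youngF} by $\eta$, we find
\begin{equation}\label{eq:youngPhi}
2\tau\Phi(s)\le\Big(|s|-\frac k2\Big)|f_2(s)|
+c_1\Theta(\tau)\one_{\{|s|>R\}}\qquad(s\in\R,\ \tau\ge0).
\end{equation}

\subsection{The case of bounded domains}

We need the following well-known estimate.

\begin{lemma}\label{lem:weak}
If $w\in H_0^1(\Omega)$ and $(|\nabla w|^2)^*(\sigma)\le W/\sigma$ for all
$\sigma>0$, then
\[
w^*(\sigma)\le CW^{1/2}\Big(1+\log\frac{|\Omega|}\sigma\Big)
\qquad(0<\sigma\le|\Omega|).
\]
\end{lemma}

\begin{proof}
Let $a=w^*(2\sigma)$, $b=w^*(\sigma)$ and $\psi=\min\{(|w|-a)_+,b-a\}$. By the
embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$,
\[
(b-a)\sigma^{1/2}\le\|\psi\|_2\le C\int_{\{|w|>a\}}|\nabla w|
\le C(W\sigma)^{1/2}.
\]
Thus $w^*(\sigma)-w^*(2\sigma)\le CW^{1/2}$. We iterate this and use that
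$w^*=0$ on $[|\Omega|,\infty)$.
\end{proof}

The next proposition is the main step towards Theorems \ref{th:D} and
\ref{th:sing}. Put $\kappa=1/(4+4K)$, with $K$ from Proposition \ref{prop:hopf}.

\begin{proposition}\label{prop:gap}
There is a constant $M=M(\Omega)$ with the following property. Let $f$ satisfy
{\rm(H)}, let $(k,R)$ be admissible, and let $u$ solve \eqref{eq:D}. Define $y$
by $-\Delta y=\lambda f_1(u)$ in $\Omega$ and $y=0$ on $\partial\Omega$. Suppose
that
\begin{equation}\label{eq:y}
\|y\|_{C^1}\le\kappa k,\qquad\|y\|_\infty\le R-1 .
\end{equation}
If the set $E=\{|u|>R\}$ is not empty, then
\begin{equation}\label{eq:gap}
4+\log\frac{|\Omega|}{|E|}\le M\lambda .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\Omega$. Let $\ell$ be the left side of
\eqref{eq:gap}. The function $w=u-y$ solves $-\Delta w=\lambda f_2(u)$ and
vanishes on $\partial\Omega$. For $Q=4w_z^2$ we have
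\[
Q_{\bar z}=-2\lambda f_2(u)(u_z-y_z)=-H_z+\rho,
\]
where $H=2\lambda\Phi(u)$ and $\rho=2\lambda f_2(u)y_z$. So Proposition
\ref{prop:hopf} applies, with
\begin{equation}\label{eq:nu}
\nu\le2\lambda\int_\Omega\Phi(u)+\kappa k\lambda\int_\Omega|f_2(u)| .
\end{equation}
On the other hand,
\[
\int_\Omega|Q|=\lambda\int_\Omega(u-y)f_2(u)
\ge\lambda\int_\Omega(|u|-\kappa k)|f_2(u)| .
\]
By \eqref{eq:hopf}, \eqref{eq:nu} and the choice of $\kappa$,
\[
\int_\Omega\Big(|u|-\frac k4\Big)|f_2(u)|\le\int_\Omega2(t+K)\Phi(u).
\]
We combine this with \eqref{eq:youngPhi} for $\tau=t+K+1$, and then use
\eqref{eq:Theta}. This gives
\[
2\int_\Omega\Phi(u)+\frac k4\int_\Omega|f_2(u)|\le C\int_E\Theta(t)
\le C\ell^{-3}.
\]
In view of \eqref{eq:nu}, we have $\nu\le C\lambda\ell^{-3}$.

Finally $|w|>1$ on $E$ by \eqref{eq:y}. The second estimate in \eqref{eq:hopf}
and Lemma \ref{lem:weak} give
\[
1\le w^*(|E|/2)^2\le C\nu\ell^2\le C\lambda\ell^{-1},
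\]
which is \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Fix an admissible pair $(k,R)$. For any solution $u$, elliptic estimates give
$\|y\|_{C^1}\le C\lambda\|f_1\|_\infty$. Hence \eqref{eq:y} holds for all
solutions when $\lambda$ is small. If also $M\lambda<4$, then \eqref{eq:gap} is
impossible. So $|u|\le R$, and $u$ solves
\[
-\Delta u=\lambda f_1(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
For small $\lambda$ this problem has exactly one solution, by the contraction
principle in $C(\overline\Omega)$. That solution is bounded by $C\lambda<R$, so it
does solve \eqref{eq:D}.
\end{proof}

\begin{remark}
If $f(0)=0$, the method reaches further into the critical range. In place of (H),
suppose that $F\to\infty$ and $sf\ge F(2\log F+8\log\log F)$ for large $|s|$. By
\eqref{eq:young},
\[
2(\tau+K+1)|F(s)|-sf(s)\le Cs^2\Theta(\tau)\qquad(s\in\R,\ \tau\ge0).
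\]
Then \eqref{eq:maint}, the Hardy-Littlewood inequality, \eqref{eq:hopf} and Lemma
\ref{lem:weak} give
\[
\int_\Omega|F(u)|\le C\int_\Omega u^2\Theta(t)
\le C\lambda\int_\Omega|F(u)|\cdot\int_0^\infty\frac{(1+\tau)^2}{(4+\tau)^4}\,d\tau .
\]
For small $\lambda$ this forces $F(u)=0$, and $u=0$ by \eqref{eq:maint}. An
example is $f(s)=s(1+s^2)^{-b}e^{s^2}$ with $b>4$. The results of \cite{dFMR} and
\cite{dFR} suggest that the threshold within this family is $b=1$. We do not
decide the range $1\le b\le4$.
\end{remark}

\subsection{The case of the entire space}

\begin{proof}[Proof of Theorem \ref{th:R2}]
After a dilation the equation becomes $-\Delta u+u=\lambda f(u)$ with
$\lambda=1/\mu$, and we may assume $\lambda$ as small as we wish. By elliptic
regularity, $u\in C^2$ and $\nabla u\in L^\infty$. So the functions
\[
Q=4u_z^2,\qquad H=2\lambda F(u)-u^2
\]
belong to $L^1\cap L^\infty$, and $Q_{\bar z}=-H_z$. Thus $Q+SH$ is an entire
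function in $L^2$, that is, $Q=-SH$. The Fourier transforms of $Q$ and $H$ are
continuous, while $\bar\xi/\xi$ has no limit at $0$. Hence $\int H=0$, which is
the usual Pohozaev identity.

Fix an admissible pair $(k,R)$ with $k\le1$, and put
\[
J=\int_{\R^2}\Phi(u),\qquad A=\{|u|>k/2\}.
\]
We have $|f_1(s)|\le C|s|$ and $|F(s)-\Phi(s)|\le Cs^2$. Therefore $\int H=0$
gives
\begin{equation}\label{eq:L2}
\int_{\R^2}u^2\le4\lambda J,\qquad|A|\le C\lambda J .
\end{equation}
It suffices to show that $J=0$, and we may assume $|A|>0$.

We test the equation with $\operatorname{sgn}(u)(|u|-k/2)_+$ and apply Lemma
\ref{lem:real} on $A$. Since $|H|\le2\lambda\Phi(u)+Cu^2$, we obtain
\begin{equation}\label{eq:test}
\begin{split}
\lambda\int_{\R^2}\Big(|u|-\frac k2\Big)|f_2(u)|
&\le\int_A|\nabla u|^2+C\int_{\R^2}u^2\\
&\le\lambda\int_{\R^2}2(t+c_0)\Phi(u)+C\int_{\R^2}(1+t)u^2 ,
\end{split}
\end{equation}
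where $t$ satisfies \eqref{eq:t}.

To estimate the last term, put $T=\log(1/\lambda)$. Since $\log F(s)\ge cs^2$,
for $|s|>T$ we have
\[
\Phi(s)\ge e^{|s|}s^2\log|s|\ge\lambda^{-1}s^2\log|s| .
\]
Distinguishing the cases $u^2\le e^{t/2}$ and $u^2>e^{t/2}$, we get
\[
tu^2\le te^{t/2}+4u^2\log_+|u|\le te^{t/2}+4u^2\log T+4\lambda\Phi(u).
\]
By \eqref{eq:t}, $\int te^{t/2}\le4|A|$. With \eqref{eq:L2} this shows
$\int(1+t)u^2\le C\lambda J\log T$. So \eqref{eq:test} becomes
\[
\int_{\R^2}\Big(|u|-\frac k2\Big)|f_2(u)|\le\int_{\R^2}2(t+C_1\log T)\Phi(u),
\]
with $C_1$ depending only on $f$.

Now we apply \eqref{eq:youngPhi} with $\tau=t+C_1\log T+1$. As
$\{|u|>R\}\subset A$, estimates \eqref{eq:Theta} and \eqref{eq:L2} yield
\[
2J\le CT^{C_1}\int_A\Theta(t)\le CT^{C_1}|A|
\le C\lambda\Big(\log\frac1\lambda\Big)^{C_1}J .
\]
For small $\lambda$ it follows that $J=0$.
\end{proof}

\subsection{The case of Hamiltonian systems}

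\begin{proof}[Proof of Theorem \ref{th:sys}]
Take $Q=4u_zv_z$ and $H=\lambda(F(u)+G(v))$. Then
\[
Q_{\bar z}=v_z\Delta u+u_z\Delta v=-H_z,\qquad|Q|=|\nabla u||\nabla v| .
\]
On $\partial\Omega$ we have $Q=(\partial_nu)(\partial_nv)\bar n^2=|Q|\bar n^2$,
because $u,v\ge0$. Put
\[
I=\int_\Omega uf(u)=\int_\Omega vg(v)=\frac1\lambda\int_\Omega\nabla u\cdot\nabla v .
\]
With $\tau=t+K$, Proposition \ref{prop:hopf} gives
\begin{equation}\label{eq:I}
I\le\int_\Omega\tau\,\big(F(u)+G(v)\big).
\end{equation}

Fix $\theta$ with $1/p+1/q<\theta<1$. For large $s$ we have $sf\ge pF\log F$. For
such $s$, either $\log F\ge\theta\tau$ and $\tau F\le sf/(\theta p)$, or
$\tau F\le\tau e^{\theta\tau}$. On bounded intervals $F(s)\le Cs^2$. Hence
\[
\tau F(s)\le\frac{sf(s)}{\theta p}+C\tau e^{\theta\tau}\min(s,1)^2\qquad(s\ge0),
\]
and the same holds with $G,g,q$ in place of $F,f,p$. We insert these bounds in
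\eqref{eq:I} and absorb the term $\theta^{-1}(1/p+1/q)I$. This gives
\[
I\le C\int_\Omega\tau e^{\theta\tau}\big(\min(u,1)^2+\min(v,1)^2\big).
\]
By \eqref{eq:t}, $\tau e^{\theta\tau}$ is bounded in $L^a(\Omega)$ for each
$a<1/\theta$. Therefore, for some fixed $r<\infty$,
\begin{equation}\label{eq:I2}
I\le C\qquad\text{and}\qquad I\le C\big(\|u\|_r^2+\|v\|_r^2\big).
\end{equation}

We have $f(s)^2\le Csf(s)$ for $s\le1$ and $f(s)\le sf(s)$ for $s\ge1$. So
$\|f(u)\|_1\le C(I^{1/2}+I)\le CI^{1/2}$, and likewise for $g(v)$. Since
$(-\Delta)^{-1}$ maps $L^1(\Omega)$ into $L^r(\Omega)$, we get
$\|u\|_r+\|v\|_r\le C\lambda I^{1/2}$. Now \eqref{eq:I2} gives
$I\le C\lambda^2I$. For small $\lambda$ we conclude that $I=0$ and $u=v=0$.
\end{proof}

\section{Existence of singular solutions}

We first prove a bound which holds for all solutions and all $\lambda$.

\begin{lemma}\label{lem:apriori}
If $f$ satisfies {\rm(H)}, every solution of \eqref{eq:D} satisfies
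\[
\int_{\{|u|>R_0\}}\omega(u)\,|f(u)|\le C(f,\Omega).
\]
If moreover $\liminf_{|s|\to\infty}\omega(s)/|s|>0$, then
$\int_\Omega|\nabla u|^2\le C\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:maint},
\[
\int_\Omega\big(uf(u)-2(t+K)|F(u)|\big)\le0 .
\]
Where $|u|\le R_0$, the integrand is at least $-C(1+t)\ge-C\Theta(t)$. Where
$|u|>R_0$, it is at least $\frac12\omega(u)|f(u)|-C\Theta(t)$, by
\eqref{eq:youngF}. The first claim follows from \eqref{eq:Theta}. The second
follows from the first, because
$\int_\Omega|\nabla u|^2=\lambda\int_\Omega uf(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sing}]
(i) Since $\omega\to\infty$, Lemma \ref{lem:apriori} shows that the sequence
$f(u_j)$ is bounded in $L^1(\Omega)$ and equi-integrable. The operator
$(-\Delta)^{-1}$ is bounded from $L^1(\Omega)$ to $W_0^{1,r}(\Omega)$ for $r<2$.
So a subsequence of $u_j$ converges a.e.\ to a function $u$. By Vitali's theorem
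$f(u_j)\to f(u)$ in $L^1(\Omega)$, and then
$u_j\to u=\lambda(-\Delta)^{-1}f(u)$ in $W_0^{1,r}(\Omega)$.

Suppose that $u$ is bounded. Then $u\in C^1(\overline\Omega)$. As
$\omega\to\infty$, there is an admissible pair $(k,R)$ with
\[
\kappa k>\|u\|_{C^1},\qquad R>\|u\|_\infty+1 .
\]
By dominated convergence, $f_1(u_j)\to f_1(u)=f(u)$ in $L^3(\Omega)$. Hence
$y_j=\lambda_j(-\Delta)^{-1}f_1(u_j)$ tends to $u$ in $C^1(\overline\Omega)$, and
$y_j$ satisfies \eqref{eq:y} for large $j$. The measure of $\{|u_j|>R\}$ tends to
$0$ while $\lambda_j$ stays bounded, so \eqref{eq:gap} fails for large $j$. By
Proposition \ref{prop:gap}, $|u_j|\le R$ for all large $j$.

\medskip

(ii) For each integer $j\ge1$, consider the map
\[
v\longmapsto\frac{j\,(-\Delta)^{-1}f(v)}{\|(-\Delta)^{-1}f(v)\|_\infty}
\]
on the closed convex set $\{v\in C(\overline\Omega):0\le v\le j\}$. The
denominator is bounded below, since $\min_{[0,j]}f>0$. So the map is continuous
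and compact, and it sends this set into itself. By Schauder's theorem it has a
fixed point $u_j$. This is a positive solution of \eqref{eq:D} for some
$\lambda_j>0$, and $\|u_j\|_\infty=j$. Testing the equation with the first
eigenfunction, we get
\[
\lambda_j\le\lambda_1(\Omega)\sup_{s>0}\frac s{f(s)}<\infty .
\]
Along a subsequence $\lambda_j\to\lambda$, and (i) provides a nonnegative weak
solution $u$. It is unbounded, because $\|u_j\|_\infty\to\infty$. In particular
$\lambda>0$, and $u=\lambda(-\Delta)^{-1}f(u)$ is positive. The last assertion
follows from the energy bound in Lemma \ref{lem:apriori}.
\end{proof}

\end{document}
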